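\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\begin{document}

\title{The connectivity threshold for random flats in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an isometry invariant Poisson process of flats of codimension $m\le d/2$ in the $d$-dimensional space of constant curvature $K\le0$. For $K=0$ any two of the flats intersect. For $K<0$ we show that their union is connected above a critical intensity and has infinitely many components below it. Our main result determines this threshold in high dimensions, including the constant. For fixed $m$ and $d\to\infty$ it is asymptotically equal to
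$$
\frac{4\cdot 6^{m/2}}{3\sqrt{\pi}\,\omega_m}\,(-K)^{m/2}\,d^{3/2}\,3^{-d},
$$
where $\omega_m$ is the surface area of the unit sphere in $\RR^m$. The threshold comes from a hierarchy in which gaps between flats are bridged by further flats on many scales. As an application in Euclidean space, we prove that the infimum of the densities at which a Boolean model of balls in $\RR^n$ percolates, taken over all radius distributions, is $3^{-n}$ up to a polynomial factor. For equal radii the critical density is known to be asymptotic to $2^{-n}$.
\end{abstract}

\maketitle

\section{Introduction}

Whether randomly placed subspaces meet is a basic question of geometric probability. In $\RR^d$ it is settled by counting dimensions. S\"onmez, Spanos and Th\"ale \cite{SST} studied what becomes of it in a space of constant curvature $K<0$, where flats may miss each other although their dimensions add up to at least $d$. They computed the probability that a random flat hitting a fixed ball meets a random flat through the centre of that ball. Keeping the codimension of the first flat and the dimension of the second fixed, they found that this probability passes from $1$ to $0$, as $d\to\infty$, on the scale $-K\approx 1/d$.

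In this paper we ask the corresponding question for an entire system of random flats. Take an invariant Poisson process of flats of codimension $m\le d/2$. In Euclidean space its members meet pairwise, so that their union is connected at every intensity. In hyperbolic space two flats that miss each other may still be joined by a chain of other flats. When is the curvature strong enough to break the system apart? We prove that there is a non-trivial critical intensity and we find its exact asymptotics in the regime of \cite{SST}, that is, for fixed codimension and $d\to\infty$. It decays like $d^{3/2}3^{-d}$, with an explicit constant. At fixed intensity the system therefore stays connected until $-K$ is roughly $9^{d/m}$.

Poisson processes of flats in hyperbolic space have been studied from several other points of view. Fluctuations of their intersection volumes are treated in \cite{HHT,BHT,BH}, high-dimensional limits of these fluctuations in \cite{BuHT}, and the cells cut out by hyperplanes in \cite{PB,GKT,BGR,GuKT}. The closest earlier result on connectivity that we know of is due to Broman and Tykesson \cite{BT}, who proved that there is a connectivity transition for thickened Poisson lines. The ideal boundaries of Poisson hyperplanes form a scale invariant process of spheres. Hence for $m=1$ the existence of a disconnected phase is in substance known from the theory of multiscale Boolean models, see \cite[Chapter 8]{MR} and \cite{MPV,BC}. To our knowledge, the exponential order of the threshold was not known for any $m$.

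The link with Boolean models also works in the other direction. Penrose \cite{P} proved that balls of equal radii in $\RR^n$ start to percolate at density $(1+o(1))2^{-n}$. Gou\'er\'e \cite{G} gave a positive lower bound for the critical density that is valid for all radius distributions. Gou\'er\'e and Marchand \cite{GM} discovered that two different radii beat equal radii by an exponential factor, because small balls can bridge the gaps between large ones. We show that the optimal exponential order, over all radius distributions, is $3^{-n}$.

Our construction of connections can be viewed as an iteration of the bridging effect of \cite{GM} over an unbounded number of scales. To prove that no other strategy does better, we split a chain recursively at its largest member. Path decompositions of this type were used by Gracar, L\"uchtrath and M\"orters \cite{GLM} for weight-dependent random connection models. The two bounds match because of a sharp inequality for triples of hyperplanes (Lemma \ref{lem:algebra}) and a limit theorem for the flats that bridge a gap of critical width (Proposition \ref{prop:local}).

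\medskip

Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} contains the results. The integral geometry of triples of flats is developed in Section \ref{sec:geometry}. Sections \ref{sec:disconnected} and \ref{sec:bridging} provide the estimates for the two phases. They are combined in Section \ref{sec:transition} and applied to the Boolean model in Section \ref{sec:boolean}.

\section{Preliminaries}\label{sec:prelim}

Let $d\ge3$, $1\le m\le d/2$ and $k=d-m$. We write $\MM^d_K$ for the standard space of constant curvature $K<0$, $\HH^d=\MM^d_{-1}$, and $B(y,\rho)$ for a closed ball in $\HH^d$. A \emph{flat} is a complete totally geodesic submanifold of dimension $k$. As in \cite{SST}, the invariant measure $\mu_{k,K}$ on the space of flats is normalized in such a way that
\begin{equation}\label{eq:normalization}
\int \mathcal H^k(W\cap B)\,\mu_{k,K}(\dd W)=\mathcal H^d(B)
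\end{equation}
for Borel sets $B\subset\MM_K^d$, where $\mathcal H^j$ is Hausdorff measure. We put $\mu=\mu_{k,-1}$ and write $\mu_{d-1}$ for the corresponding measure on hyperplanes of $\HH^d$. Further, $\omega_j=2\pi^{j/2}/\Gamma(j/2)$, so that $\omega_{d-1}/\omega_d\sim\sqrt{d/(2\pi)}$.

Let $\eta=\eta_t$ be a Poisson process of flats with intensity measure $t\mu_{k,K}$. Rescaling the metric turns it into the process in $\HH^d$ with intensity $t(-K)^{-m/2}$, so all proofs are given for $K=-1$. A \emph{chain} from $U$ to $V$ is a finite sequence of flats, starting with $U$ and ending with $V$, in which consecutive members intersect. We say that $U$ and $V$ are \emph{joined} if there is such a chain whose intermediate members belong to $\eta$. Since $\eta$ is locally finite, this relation describes the connected components of the union of its flats.

We use the Mecke formula and the Harris inequality, by which increasing events of a Poisson process are positively correlated \cite[Theorems 4.4 and 20.4]{LP}. We also use the BK inequality \cite{vdB}: the probability that finitely many increasing events occur on disjoint sets of points is at most the product of their probabilities. Our events have finite witnesses, so the version for bounded windows suffices by monotone convergence.

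\begin{lemma}\label{lem:harris}
Let $(E_W)$ be a measurable family of increasing events, indexed by flats. The probability that $\eta\setminus\{W\}\in E_W$ for some $W\in\eta$ is at most $1-\exp(-t\int\PP(E_W)\,\mu(\dd W))$.
\end{lemma}

\begin{proof}
Partition the space of flats into sets $D_i$ with $t\mu(D_i)\le\varepsilon$. The event that $D_i$ contains such a flat $W$ is increasing, and its probability is at most $\lambda_i=t\int_{D_i}\PP(E_W)\mu(\dd W)\le\varepsilon$. By the Harris inequality, none of these events occurs with probability at least $\prod_i(1-\lambda_i)\ge\exp(-\sum_i\lambda_i/(1-\varepsilon))$. Now let $\varepsilon\downarrow0$.
\end{proof}

If $e$ is uniform on the unit sphere of $\RR^N$, $N\ge2$, then $1-e_1^2$ is beta distributed with parameters $(N-1)/2$ and $1/2$. Consequently,
\begin{equation}\label{eq:cap}
\PP(|e_1|\ge a)\le(1-a^2)^{(N-1)/2},\qquad 0\le a\le1.
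\end{equation}
The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They never depend on $d$ or on the flats under consideration. Unless they are called absolute, they may depend on $m$ and on other parameters that have been fixed.

\section{Main results}\label{sec:main}

Let $Z_t\subset\MM^d_K$ be the union of the flats of $\eta_t$. The first result says that negative curvature creates a phase transition, which is absent for $K=0$. The assumption $m\le d/2$ is necessary, since otherwise no two flats of $\eta_t$ meet.

\begin{theorem}\label{thm:existence}
For $d\ge3$ and $1\le m\le d/2$ there is a number $t_c(d,m)\in(0,\infty)$ such that the following holds for every $K<0$.
\begin{itemize}
\item[(i)] If $t>(-K)^{m/2}\,t_c(d,m)$, then $Z_t$ is almost surely connected.
\item[(ii)] If $0<t<(-K)^{m/2}\,t_c(d,m)$, then $Z_t$ almost surely has infinitely many components.
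\end{itemize}
\end{theorem}

Our main result locates this transition in high dimensions.

\begin{theorem}\label{thm:main}
For every fixed $m\ge1$, as $d\to\infty$,
$$
t_c(d,m)\sim t_*:=A_m\,d^{3/2}\,3^{-d},\qquad\text{where}\qquad A_m=\frac{4\cdot6^{m/2}}{3\sqrt\pi\,\omega_m}.
$$
\end{theorem}

If the curvature varies with the dimension, as in \cite{SST}, the two theorems immediately give the following statement.

\begin{corollary}
Fix $m\ge1$ and $t>0$, let $K=K(d)<0$, and suppose that $(-K)^{m/2}d^{3/2}3^{-d}\to\lambda\in[0,\infty]$. If $\lambda<t/A_m$, then $Z_t$ is almost surely connected for all large $d$. If $\lambda>t/A_m$, then $Z_t$ almost surely has infinitely many components for all large $d$.
\end{corollary}

\begin{remark}
For $m=1$ and $K=-1$, the cells cut out by the hyperplanes are all bounded precisely when $t\ge\gamma_d:=\sqrt\pi(d-1)\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$, see \cite{PB,GKT,BGR}. Theorem \ref{thm:main} shows that the hyperplanes become connected much earlier, namely at
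$$
t_c(d,1)\sim\sqrt{\frac8{3\pi}}\;d^{3/2}\,3^{-d}\sim\frac{4}{\sqrt3\,\pi}\,3^{-d}\,\gamma_d .
$$
We do not treat the behaviour at $t=t_c(d,m)$, nor the asymptotics when $m$ grows with $d$.
\end{remark}

Here is an informal explanation of the number $3$. Measure the gap between two flats by the hyperbolic cosine $c$ of their distance. The flats whose gap to each of the two is at most $b$ have measure roughly $(1+2b^2/(c-1))^{d/2}$. Hence, at intensity $\varepsilon^d$, if gaps of size $b$ can be bridged, then so can gaps of size $1+2b^2\varepsilon^2/(1-\varepsilon^2)$. Started from $b=1$, this iteration diverges exactly when $\varepsilon>1/3$. At $\varepsilon=1/3$ it reads $b\mapsto1+b^2/4$ and has a double fixed point at $b=2$. The factor $A_md^{3/2}$ comes from a window of width $1/d$ around that point.

For our last result, let $\nu$ be a finite measure on $(0,\infty)$, and consider the union of Euclidean balls in $\RR^n$ whose centres and radii form a Poisson process with intensity measure $\dd z\,\nu(\dd r)$. The \emph{density} of this Boolean model is $\varphi(\nu)=\frac{\omega_n}{n}\int r^n\nu(\dd r)$, so that it covers the fraction $1-e^{-\varphi(\nu)}$ of space. Let $\varphi_n$ be the infimum of $\varphi(\nu)$ over all $\nu$ for which the union has an unbounded component.

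\begin{theorem}\label{thm:boolean}
There is an absolute constant $C$ such that, for all $n\ge2$,
$$
C^{-1}\,3^{-n}\le\varphi_n\le C\,n^{3/2}\,3^{-n}.
$$
\end{theorem}

\section{The relative position of three flats}\label{sec:geometry}

We use the hyperboloid and the half-space model, see \cite{R}. In the first, $\HH^d$ is the upper sheet of $\{\ip yy=-1\}$, where $\ip\cdot\cdot$ is the Lorentzian form on $\RR^{d+1}$. Each $y\in\HH^d$ defines a Euclidean norm by $\|p\|_y^2=\ip pp+2\ip py^2$. We have $|\ip p{p'}|\le\|p\|_y\|p'\|_y$, and $\|p\|_y\le\sqrt2\,|\ip py|$ if $p$ is timelike or null. A flat is a set $U=\HH^d\cap N_U^\perp$, where $N_U$ is a spacelike subspace of dimension $m$. We call the unit vectors of $N_U$ the \emph{normals} of $U$. The maximum of $|\ip uy|$ over all normals $u$ equals $\sinh d(y,U)$.

For flats $U,V$ let $s_1\ge\dots\ge s_m$ be the singular values of the matrix of inner products between orthonormal bases of $N_U$ and $N_V$. The joint Gram matrix has eigenvalues $1\pm s_j$, at most one of which is negative. Thus $s_j\le1$ for $j\ge2$. Put
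$$
c(U,V)=s_1,\qquad \Theta(U,V)=\prod_{j=2}^m\Big(1-\frac{s_j^2}4\Big)^{-1/2}\in\big[1,(4/3)^{(m-1)/2}\big].
$$
If $c=c(U,V)<1$, the flats meet. If $c>1$, they are disjoint and $c$ is the hyperbolic cosine of their distance. In that case we denote by $u,v$ the normals for which $\ip uv=-c$ and $u+v$ points to the future. They span a Lorentzian plane $\Pi$, and $N_U=\RR u\oplus F_U$, $N_V=\RR v\oplus F_V$ with $F_U,F_V\subset\Pi^\perp$. The \emph{midpoint} of the pair is $o(U,V)=(u+v)/\sqrt{2(c-1)}$. For every $y\in\HH^d$ it satisfies
\begin{equation}\label{eq:midpoint}
\cosh d(y,o(U,V))\le\frac{\sinh d(y,U)+\sinh d(y,V)}{\sqrt{2(c-1)}}.
\end{equation}

Fix a future null vector $\xi$ and use it as the point at infinity of the half-space $\RR^{d-1}\times(0,\infty)$. A point $y$ then has height $1/|\ip y\xi|$, and the hyperplane with normal $w$ is a hemisphere of radius $1/|\ip w\xi|$. Almost every flat $W$ is the intersection of a hemisphere with centre $z$ and radius $r=r_W$ with $(z+F^\perp)\times(0,\infty)$, where $F\subset\RR^{d-1}$ is a linear subspace of dimension $m-1$. We call this hemisphere the \emph{dome} of $W$, $r_W$ its \emph{radius}, and the point $(z,r)$ its \emph{apex}. Every hyperplane containing $W$ has radius at least $r_W$. Writing $\dd F$ for the uniform distribution, we have
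\begin{equation}\label{eq:halfspace}
\mu(\dd W)=\frac{\omega_m}{\omega_d}\,r^{-d}\,\dd r\,\dd z\,\dd F .
\end{equation}
Indeed, invariance under similarities gives this up to a constant. The constant follows from \eqref{eq:normalization}, because the integral of $p_1^{m-1}$ over the half-sphere $\{p\in\mathbb S^k:p_1>0\}$ is $\omega_d/\omega_m$. In particular, the image of $\mu$ under the passage to the dome is $\frac{\omega_m}2\mu_{d-1}$.

A point of $W$ at height $a$ has distance $\operatorname{arcosh}(r_W/a)$ from the apex. So for every $L$ there is $L'$, independent of $d$, such that for every normal $w$ of $W$ and every $y\in\HH^d$,
\begin{equation}\label{eq:apex}
d(y,W)\le L\ \text{ and }\ |\ip y\xi|\le L|\ip w\xi|\quad\Longrightarrow\quad\text{the apex of $W$ lies in }B(y,L').
\end{equation}

Now fix $U,V$ with $c=c(U,V)>1$. For a spacelike unit vector $w$ put $c_1=-\ip wu$ and $c_2=-\ip wv$. Then $w=\alpha u+\beta v+he$ with $h\ge0$ and a unit vector $e\in\Pi^\perp\cong\RR^{d-1}$, where
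\begin{equation}\label{eq:h}
\alpha=\frac{c_1+cc_2}{c^2-1},\qquad\beta=\frac{c_2+cc_1}{c^2-1},\qquad h^2=1+\frac{c_1^2+c_2^2+2cc_1c_2}{c^2-1}.
\end{equation}
The measure $\mu_{d-1}$ is the image of $2\omega_d^{-1}\delta(\ip ww-1)\,\dd w$ under $w\mapsto\HH^d\cap w^\perp$. By polar coordinates in $\Pi^\perp$, it is therefore the image of
\begin{equation}\label{eq:coordinates}
\frac{\omega_{d-1}}{\omega_d}\,\frac{h^{d-3}}{\sqrt{c^2-1}}\,\mathbf 1\{h^2>0\}\,\dd c_1\,\dd c_2\,\dd e ,
\end{equation}
where $(c_1,c_2)\in\RR^2$ and $\dd e$ is the uniform distribution.

To describe a third flat $W$, we apply \eqref{eq:halfspace} with a null vector $\zeta\in\Pi$ in place of $\xi$. Then $W$ is given by the parameters $(c_1,c_2,e)$ of a normal $w$ of its dome with respect to $\zeta$, together with an independent uniform subspace $F\subset\Pi^\perp$ of dimension $m-1$. We call these the \emph{axial coordinates} of $W$. An orthonormal basis of $N_W$ consists of $w$ and the vectors $f-h\ip ef\zeta/\ip w\zeta$, where $f$ runs through an orthonormal basis of $F$. The matrix defining $c(U,W)$ is thus
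\begin{equation}\label{eq:matrix}
\begin{pmatrix}-c_1&\mathbf a^{\mathsf T}\\ \mathbf b&\mathbf M\end{pmatrix},\qquad
|\mathbf a|=h\,\frac{|\ip u\zeta|}{|\ip w\zeta|}\,|P_Fe|,\qquad|\mathbf b|=h\,|P_{F_U}e| .
\end{equation}
Here $P$ stands for orthogonal projection, and $\mathbf M$ consists of the inner products between bases of $F_U$ and $F$. Suppose that $m$ is fixed and that $(c,c_1,c_2)$ stays in a compact set on which $c>1$, $c_1\ne0$ and $\alpha u+\beta v$ is timelike. Then $\mathbf a,\mathbf b,\mathbf M$ are $O(d^{-1/2})$ in probability, and so are all singular values except the largest. Second order perturbation of the largest one gives, again in probability,
\begin{equation}\label{eq:perturbation}
c(U,W)=|c_1|+\frac{|\mathbf a|^2+|\mathbf b|^2}{2|c_1|}+O(d^{-3/2}).
\end{equation}
The same applies to $c(W,V)$.

The critical configuration is $c=c_1=c_2=2$, in which $w=2(u+v)+3e$. To describe its neighbourhood, put
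$$
x_b(U,V)=\frac{2d}9\,\big(c(U,V)-b\big),\qquad\Lambda(c,b)=3^{-d}\Big(1+\frac{2b^2}{c-1}\Big)^{d/2}.
$$
Write $o=o(U,V)$, $o_1=o(U,W)$, $o_2=o(W,V)$ and $N=N_U+N_V$, and let $\hat w$ be the normal of $W$ that maximizes $-\ip{\hat w}o$. We call $W$ \emph{regular} for $(U,V)$ if $\cosh d(o_1,o_2)\ge2$ and each of the vectors
$$
P_N\hat w-2(u+v),\qquad P_No_1-\frac{3u+2v}{\sqrt2},\qquad P_No_2-\frac{2u+3v}{\sqrt2}
$$
has $\|\cdot\|_o$-norm at most $1/100$.

\begin{proposition}\label{prop:local}
Fix $m$ and $R>0$. Let $d\to\infty$, and let $U,V$ and $b$ depend on $d$ in such a way that $c=c(U,V)\to2$ and $b\to2$. Let $D$ be the set of flats $W$ with $(x_b(U,W),x_b(W,V))\in[-R,R]^2$.
\begin{itemize}
\item[(i)] The image of $\big(\Lambda(c,b)\Theta(U,V)\big)^{-1}t_*\mu|_D$ under $W\mapsto(x_b(U,W),x_b(W,V))$ converges weakly to $\pi^{-1}e^{x_1+x_2}\,\dd x_1\dd x_2$ on $[-R,R]^2$.
\item[(ii)] If $W$ has distribution $\mu(\,\cdot\mid D)$, then $\Theta(U,W)$ and $\Theta(W,V)$ tend to $1$ in probability, and $W$ is regular with probability tending to $1$.
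\end{itemize}
\end{proposition}

\begin{proof}
By passing to subsequences we may assume that the singular values $s_2,\dots,s_m$ of the pair $(U,V)$ converge. Use axial coordinates and put $x_i^0=\frac{2d}9(|c_i|-b)$. On $D$ we have $|c_i|\le b':=b+9R/(2d)$, and hence
$$
h^2\le1+\frac{2b'^2}{c-1}-\sum_{i=1}^2\frac{b'^2-c_i^2}{c^2-1}.
$$
This gives $h^{d-3}\le C3^d\Lambda(c,b)e^{\kappa(x_1^0+x_2^0)}$, which permits dominated convergence in $(x_1^0,x_2^0)\in(-\infty,R]^2$.

Fix these two variables. If $c_1$ and $c_2$ have opposite signs, then $h^2<0$ for large $d$. The two remaining choices of signs describe the same flats, so we take $c_1,c_2>0$ and multiply by $2$. At the critical configuration $\partial\log h/\partial c_i=2/9$, whence
$$
h^{d-3}\sim3^{d-3}\Lambda(c,b)\,e^{x_1^0+x_2^0}.
$$
Since $\zeta\in\Pi$ is null, $p=\ip u\zeta$ and $q=\ip v\zeta$ satisfy $p^2+q^2+2cpq=0$. As $\alpha,\beta\to2$, we get $(p^2+q^2)/\ip w\zeta^2\to1/2$. By \eqref{eq:matrix} and \eqref{eq:perturbation}, the pair $(x_b(U,W)-x_1^0,\,x_b(W,V)-x_2^0)$ converges in distribution to a vector $(Y_1,Y_2)$ whose law does not depend on $(x_1^0,x_2^0)$. Moreover, $Y_1+Y_2$ is the limit in distribution of
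$$
\frac d2\,|P_{F_U}e|^2+\frac d2\,|P_{F_V}e|^2+\frac d4\,|P_Fe|^2 .
$$
The last term is independent of $e$. The projections of $\sqrt d\,e$ onto subspaces of bounded dimension are asymptotically standard Gaussian, and $s_2,\dots,s_m$ are the cosines of the principal angles between $F_U$ and $F_V$. Therefore
$$
\EE\, e^{-Y_1-Y_2}=\lim\Big(\frac23\Big)^{(m-1)/2}\prod_{j=2}^m(4-s_j^2)^{-1/2}=6^{-(m-1)/2}\lim\Theta(U,V).
$$
A random shift by $(Y_1,Y_2)$ multiplies the measure $e^{x_1+x_2}\dd x_1\dd x_2$ by this number. Collecting the constants from \eqref{eq:coordinates}, we obtain (i), because
$$
t_*\cdot2\cdot\frac{\omega_m}2\cdot\sqrt{\frac d{2\pi}}\cdot\frac{3^{d-3}}{\sqrt3}\cdot\Big(\frac9{2d}\Big)^2\cdot6^{-(m-1)/2}=\frac1\pi .
$$

The first claim in (ii) was noted below \eqref{eq:matrix}. For the second, observe that the following hold up to errors that tend to $0$ in probability in the norm $\|\cdot\|_o$. We have $\hat w=w=2(u+v)+3e$ and $P_Ne=0$. The leading singular vectors of \eqref{eq:matrix} are $u$ and $w$, so that $o_1=(u+w)/\sqrt2$, and likewise $o_2=(v+w)/\sqrt2$. In particular, $-\ip{o_1}{o_2}\to5/2$.
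\end{proof}

\section{The disconnected phase}\label{sec:disconnected}

Radii now refer to the fixed point $\xi$ again. We compare connection probabilities with the function
$$
G(U,V)=g(c(U,V))^{-d/2},\qquad g(c)=\begin{cases}1&:|c|\le2\\ (|c|+1)(|c|+6)/24&:|c|\ge2.\end{cases}
$$
The choice of $g$ is explained by the following inequality, which is an equality at the critical configuration.

\begin{lemma}\label{lem:algebra}
Let $c\ge2$ and $c_1,c_2\in\RR$, and define $h^2$ by \eqref{eq:h}. Put $a_i=\max\{|c_i|,2\}$, $S=a_1+a_2$,
$$
\ell=\frac{(c-1-S)_+}{\sqrt{2(c-1)}},\qquad\Delta=|c-2|+\big||c_1|-2\big|+\big||c_2|-2\big| .
$$
Then, with an absolute constant $\kappa>0$,
$$
(h^2-\ell^2)\,g(c)\le9\,g(c_1)\,g(c_2)\,\big(1-\kappa\min\{\Delta,1\}\big).
$$
Moreover, $h^2>\ell^2$ implies $c<2S+3$.
\end{lemma}

\begin{proof}
Let $\bar h^2$ be the value of $h^2$ at $(a_1,a_2)$. Then
\begin{equation}\label{eq:hbar}
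h^2\le\bar h^2-\sum_{i=1}^2\frac{a_i^2-c_i^2}{c^2-1}.
\end{equation}
Put $\sigma=S-4\ge0$ and $\tau=(a_1-2)(a_2-2)\ge0$, as well as
$$
Y=(a_1+1)(a_2+1)=9+3\sigma+\tau,\qquad Y'=(a_1+6)(a_2+6)=64+8\sigma+\tau .
$$
For fixed $a_1,a_2$ consider
$$
Q(c)=\frac{(\bar h^2-\ell^2)\,g(c)}{9g(a_1)g(a_2)}=\frac{8\,(\bar h^2-\ell^2)(c+1)(c+6)}{3\,YY'} .
$$

Suppose first that $y=c-1-S\ge0$. Expanding gives $2(c+1)(\bar h^2-\ell^2)=4Y-y^2$. Since $2\sqrt Y\le S+2$, this proves the last assertion. It also gives
\begin{align*}
Q(c)&=\frac{16}{3Y'}\Big(1-\frac{y^2}{4Y}\Big)(S+7+y)\le\frac{16}{3Y'}\Big(S+7+\frac Y{S+7}\Big)\\
&\le\frac{16}{33}\cdot\frac{130+14\sigma+\tau}{64+8\sigma+\tau}\le\frac{65}{66}.
\end{align*}
Here we dropped the term $-y^3/(4Y)$, maximized the remaining quadratic in $y$, and used $S+7\ge11$.

For $2\le c\le1+S$ we have $\ell=0$ and
$$
Q(c)=\frac{8}{3YY'}\,(c+6)\Big(c+1+2a_1a_2+\frac{S^2}{c-1}\Big),
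$$
which is convex in $c$. At the left endpoint,
$$
Q(2)=\frac{1728+768\sigma+64\sigma^2+128\tau}{1728+792\sigma+72\sigma^2+219\tau+33\sigma\tau+3\tau^2}\le\frac{1728+768\sigma}{1728+792\sigma}=1-\frac{\sigma}{72+33\sigma}.
$$
With $\lambda=(c-2)/(3+\sigma)$, convexity yields $1-Q(c)\ge(1-\lambda)\sigma/(72+33\sigma)+\lambda/66$.

In both ranges, therefore, $Q(c)\le1-\kappa\min\{c-2+\sigma,1\}$. This proves the lemma if $c-2+\sigma\ge1$. Otherwise $c,a_1,a_2\le3$, and \eqref{eq:hbar} improves the bound by $\kappa\sum_i(a_i-|c_i|)$. It remains to note that $\Delta=c-2+\sigma+\sum_i(a_i-|c_i|)$.
\end{proof}

For a non-negative function $q$ of two flats define
$$
Tq(U,V)=\int\mathbf 1\{r_W<\min(r_U,r_V)\}\,q(U,W)\,q(W,V)\,\mu(\dd W).
$$
Let $T_Rq(U,V)$ be the part of this integral in which at least one of $c(U,V)$, $c(U,W)$, $c(W,V)$ differs from $2$ by $R/d$ or more. Thus $T_0=T$.

\begin{lemma}\label{lem:global}
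There are absolute constants $C,\kappa$ such that, for $c=c(U,V)\ge3/2$ and $0\le R\le d$,
$$
T_RG(U,V)\le C\,\omega_m\,3^dd^{-3/2}\,e^{-\kappa R+Cd(2-c)_+}\,G(U,V).
$$
\end{lemma}

\begin{proof}
Let $w$ be a normal of the dome of $W$ with respect to $\xi$, with parameters $(c_1,c_2,e)$ as in \eqref{eq:h}, and use the notation of Lemma \ref{lem:algebra}. Since $c(U,W)\ge|c_1|$ and $c(W,V)\ge|c_2|$,
\begin{equation}\label{eq:dome}
G(U,W)G(W,V)\le\big(g(c_1)g(c_2)\big)^{-d/2}.
\end{equation}
If $W$ contributes to $T_R$ and $\Delta<R/(2d)$, then one of $c(U,W)$ and $c(W,V)$ is at least $2+R/d$. In that case \eqref{eq:dome} holds with an additional factor $e^{-\kappa R}$.

The condition on the radii implies $|\ip w\xi|\ge M:=\max\{|\ip u\xi|,|\ip v\xi|\}>0$. Since $\xi$ is null, the computation leading to \eqref{eq:h} shows that $|P_{\Pi^\perp}\xi|^2\le2M^2/(c-1)$. Also $|\alpha|+|\beta|\le S/(c-1)$. It follows that $h|\ip e{e_0}|\ge\ell$, where $e_0\in\Pi^\perp$ is a unit vector of which $P_{\Pi^\perp}\xi$ is a multiple. By \eqref{eq:cap}, the integral of $h^{d-3}$ over these directions $e$ is at most $(h^2-\ell^2)^{(d-3)/2}$, and it vanishes unless $h^2>\ell^2$.

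Let $c\ge2$. On the set where $h^2>\ell^2$, Lemma \ref{lem:algebra} gives
\begin{equation}\label{eq:pointwise}
\frac{(h^2-\ell^2)^{(d-3)/2}}{\sqrt{c^2-1}\,(g(c_1)g(c_2))^{d/2}}\le C\,3^d\,G(U,V)\,e^{-\kappa d\min\{\Delta,1\}}\,\frac{c^2}{(a_1a_2)^3}\,\mathbf 1\{c<2S+3\}.
\end{equation}
The condition $c<2S+3$ forces $\max\{a_1,a_2\}\ge c/6$. Hence the function $c^2(a_1a_2)^{-3}\mathbf 1\{c<2S+3\}$ of $(c_1,c_2)$ has bounded supremum and bounded integral, uniformly in $c$. So the right side of \eqref{eq:pointwise} has integral at most $C3^dd^{-2}G(U,V)$ over $\RR^2$, and restriction to $\Delta\ge R/(2d)$ gains a factor $e^{-\kappa R}$. The claim now follows from \eqref{eq:coordinates}, since the domes have measure $\frac{\omega_m}2\mu_{d-1}$.

If $3/2\le c<2$, then $\ell=0$, and $h^2$ is at most $3/(c^2-1)$ times its value at $(2,|c_1|,|c_2|)$. Thus \eqref{eq:pointwise} holds with an additional factor $e^{Cd(2-c)}$, and we conclude in the same way.
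\end{proof}

Let $p(U,V)$ be the probability that $U$ and $V$ are joined by a chain whose intermediate members have radius less than $\min(r_U,r_V)$. By the Mecke formula, the expected number of larger flats of $\eta_t$ that are joined to $U$ in this way is
$$
\chi(t)=t\int\mathbf 1\{r_V>r_U\}\,p(U,V)\,\mu(\dd V).
$$
By invariance under similarities it does not depend on $U$. We shall also need the function
\begin{equation}\label{eq:psi}
\psi(x)=1-\exp(-e^{-2x}),\qquad\text{for which}\qquad\int_\RR e^x\psi(x)\,\dd x=\sqrt\pi .
\end{equation}

\begin{proposition}\label{prop:sub}
We have $\chi(t)\le1/2$ in each of the following cases:
\begin{itemize}
\item[(i)] $t\le\kappa_0\,\omega_m^{-1}d^{3/2}3^{-d}$, where $\kappa_0>0$ is an absolute constant;
\item[(ii)] $t=\theta t_*$, where $m$ and $\theta<1$ are fixed and $d$ is large.
\end{itemize}
\end{proposition}

\begin{proof}
\step{1} Suppose that a symmetric function $q$ with values in $[0,1]$ equals $1$ on intersecting pairs and satisfies
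\begin{equation}\label{eq:super}
1-\exp(-t\,Tq)\le q .
\end{equation}
We claim that $p\le q$. Define $p_j$ like $p$, but allowing at most $j$ intermediate flats, so that $p_0\le q$ and $p_j\uparrow p$. Given a chain of distinct flats between disjoint $U$ and $V$, let $W$ be its largest intermediate member. Then $W$ is joined to $U$ and to $V$ by disjoint sets of flats smaller than $W$. Lemma \ref{lem:harris} and the BK inequality give $p_{j+1}\le1-\exp(-t\,Tp_j)$ on disjoint pairs. The claim follows by induction.

\step{2} In case (i), Lemma \ref{lem:global} shows that $q=G$ satisfies \eqref{eq:super} if $\kappa_0$ is small. In case (ii), choose $\delta\in(0,1)$ with $\theta(\sqrt\pi+33\delta)^2<\pi$. Writing $x=x_2(U,V)$ and $\Theta=\Theta(U,V)$, put
$$
q(U,V)=\min\big\{1,\;1-\exp(-\Theta e^{-2x})+\delta\,G(U,V)\big\}.
$$
On $[2,\infty)$ the function $\log g$ is concave with initial slope $11/24<8/9$. Hence $e^{-2x}\le G$ for $x\ge0$, and $q\le CG$ everywhere. If $x$ is below a constant depending on $\delta$, then $q=1$. For large $d$ this covers all intersecting pairs.

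Suppose that \eqref{eq:super} fails for a sequence of pairs with $d\to\infty$. Then $x$ is bounded below, and we may assume that it converges in $(-\infty,\infty]$. If $x\to\infty$, then Lemma \ref{lem:global} with $R=\min\{x,d\}$ gives $t\,Tq=o(G)$, so that \eqref{eq:super} holds eventually. If the limit is finite, we apply Proposition \ref{prop:local} with $b=2$ to the part of $Tq$ coming from $D$, bound the rest by Lemma \ref{lem:global}, and let $R\to\infty$ after $d\to\infty$. Locally uniformly in $x$ we have $\Lambda(c,2)\sim e^{-2x}$ and $G\sim\exp(-\frac{33}{32}x_+)$. Therefore
$$
\limsup\frac{t\,Tq(U,V)}{\Theta e^{-2x}}\le\frac\theta\pi\Big(\int_\RR e^y\big(\psi(y)+\delta e^{-33y_+/32}\big)\,\dd y\Big)^2=\frac\theta\pi\,(\sqrt\pi+33\delta)^2<1 .
$$
Again \eqref{eq:super} holds eventually, which is a contradiction. Thus $p\le G$ in case (i) and $p\le CG$ in case (ii).

\step{3} Let $U$ have centre $0$ and radius $1$, and let $V$ have centre $z$ and radius $r>1$. Define $c'$ by $|z|^2=r^2+1+2c'r$. Up to sign, $c'$ is the inner product of the normals of the two domes, so $c(U,V)\ge|c'|$. Also $|z|^2/r^2\le2+2|c'|\le6g(c')$. Passing from $|z|$ to $c'$ in \eqref{eq:halfspace}, we obtain
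$$
\int_{r_V>1}G(U,V)\,\mu(\dd V)\le\frac{\omega_m\omega_{d-1}}{\omega_d}\int_1^\infty\frac{\dd r}{r^2}\int_\RR\frac{(6g(c'))^{(d-3)/2}}{g(c')^{d/2}}\,\dd c'\le C\omega_m\sqrt d\;6^{d/2}
$$
with an absolute constant $C$. Since $\sqrt6<3$, both assertions follow.
\end{proof}

\section{Bridging gaps of bounded width}\label{sec:bridging}

In this section $m$ is fixed and $d\to\infty$. We call a compact interval $I\subset(1,\infty)$ \emph{reachable} at intensity $t=t(d)$ if there are $C,\kappa>0$ with the following property. For all large $d$, any two flats with $c(U,V)\in I$ are joined, with probability at least $1-e^{-\kappa d}$, by flats of $\eta_t$ with apex in $B(o(U,V),C\sqrt d)$. Compact subintervals of $(0,1)$ count as reachable at intensity $0$. Away from the critical configuration we can afford to add independent flats of intensity $3^{-d}=o(t_*)$.

\begin{lemma}\label{lem:step}
Let $I$ be reachable at intensity $t$, and let $b$ be an interior point of $I$. Then every compact interval $I'\subset(1,1+b^2/4)$ is reachable at intensity $t+3^{-d}$.
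\end{lemma}

\begin{proof}
Let $c=c(U,V)\in I'$ and $o=o(U,V)$. Consider the flats $W$ with axial coordinates $c_1,c_2\in[b,b+\delta]$, where $\delta>0$ is small and fixed. Here $h^2\ge1+2b^2/(c-1)\ge9+\kappa$, so by \eqref{eq:coordinates} these flats have measure at least $3^de^{\kappa d}$. They lie at bounded distance from $o$.

For $c_1=c_2$ the vector $\alpha u+\beta v$ is a positive multiple of $o$. For small $\delta$ it is therefore timelike and satisfies $|\ip{\alpha u+\beta v}\xi|\ge\kappa|\ip o\xi|$. By \eqref{eq:perturbation}, \eqref{eq:cap} and \eqref{eq:apex}, all but a fraction $o(1)$ of these flats have $c(U,W),c(W,V)\in I$ and have their apex at bounded distance from $o$.

An independent process of intensity $3^{-d}$ contains such a flat $W$ except with probability $\exp(-e^{\kappa d})$. Now use $\eta_t$ to join $W$ to $U$ and to $V$. If $I\subset(1,\infty)$, the midpoints of the two new pairs are at bounded distance from $o$ by \eqref{eq:midpoint}.
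\end{proof}

The iterates of $b\mapsto1+b^2/4$ increase to $2$ when started from $1$, and to infinity when started above $2$. In particular, every compact subinterval of $(1,2)$ is reachable at intensity $O(3^{-d})$. It remains to pass the fixed point.

\begin{proposition}\label{prop:super}
For every $\theta>1$, every compact interval in $(1,\infty)$ is reachable at intensity $\theta t_*$.
\end{proposition}

\begin{proof}
Put $t=\theta t_*$. By Lemma \ref{lem:step}, and since $\theta>1$ is arbitrary, it suffices to find $\delta>0$ such that $[2+\delta/2,2+\delta]$ is reachable at intensity $t+O(3^{-d})$. Using \eqref{eq:psi}, fix $R$ and $\varepsilon>0$ with
\begin{equation}\label{eq:choice}
\frac{\theta e^{-\varepsilon}}\pi\Big(\int_{-R}^Re^x\psi(x)\,\dd x\Big)^2>1 .
\end{equation}

\step{1} \emph{A branching process of pairs.} Let $\delta$ be small, and let $(U_0,V_0)$ be a pair with $c_0=c(U_0,V_0)\in[2+\delta/2,2+\delta]$. Define positive numbers $b_1>b_2>\cdots$ by
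$$
\Lambda(c_0,b_1)=d^2,\qquad b_j=1+\frac{b_{j+1}^2}4+\frac\varepsilon d ,
$$
and stop at the first index $J$ with $b_J\le2-\delta/2$. Since $b_1=2\sqrt{c_0-1}+o(1)$, all these numbers lie in $[2-\delta,2+\delta]$ for large $d$. We have $b_j-b_{j+1}=(b_{j+1}-2)^2/4+\varepsilon/d$. So the sequence spends $O(\sqrt d)$ steps within distance $d^{-1/2}$ of $2$, and $O(2^{-i}\sqrt d)$ steps at distance between $2^id^{-1/2}$ and $2^{i+1}d^{-1/2}$. Hence $J=O(\sqrt d)$.

We build a random tree whose nodes are pairs of flats, with root $(U_0,V_0)$ at depth $0$. For a node $(U,V)$ at depth $j<J$, let $D(U,V)$ be the set of flats $W$ that are regular for $(U,V)$ and satisfy
$$
|x_{b_{j+1}}(U,W)|\le R,\qquad|x_{b_{j+1}}(W,V)|\le R .
$$
The node receives its own independent Poisson process with intensity measure $t\mu$ on $D(U,V)$. Each point $W$ of this process produces two children, $(U,W)$ and $(W,V)$. All nodes at depth $J$ are called \emph{solved}. Any other node is solved if, for one of its points, both children are solved.

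Consider a node at depth $1\le j<J$ and put $x=x_{b_j}(U,V)\in[-R,R]$. Then $c=c(U,V)=1+b_{j+1}^2/4+(\varepsilon+9x/2)/d$, and so
$$
\log\Lambda(c,b_{j+1})=-2x-\frac{4\varepsilon}9+O(\delta)+O(1/d).
$$
Proposition \ref{prop:local} concerns arbitrary sequences. Its conclusions therefore hold up to any prescribed error, uniformly over all nodes, once $\delta$ is small and $d$ is large. Since $\Theta\ge1$, it follows from \eqref{eq:choice} that we can fix $\delta$ such that, for large $d$,
$$
t\mu(D(U,V))\le C,\qquad t\int_{D(U,V)}\psi(x_{b_{j+1}}(U,W))\,\psi(x_{b_{j+1}}(W,V))\,\mu(\dd W)\ge e^{-2x}.
$$
For the root the corresponding bounds are $Cd^2$ and $d^2$. By backward induction and the marking theorem, a node at depth $j\ge1$ is solved with probability at least $\psi(x_{b_j}(U,V))$. The root is thus solved with probability at least $1-e^{-d^2}$. The expected number of nodes is $e^{O(\sqrt d)}$.

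\step{2} \emph{New flats move away from any given point.} Let $(U,V)$ be a node with midpoint $o$, let $W$ have distribution $\mu(\,\cdot\mid D(U,V))$, and fix $y\in\HH^d\cup\{\xi\}$. We claim that, with probability at least $1-e^{-\kappa d}$,
\begin{equation}\label{eq:escape}
|\ip{o_i}y|\ge\tfrac32\,|\ip oy|\quad(i=1,2),\qquad|\ip{\hat w}y|\ge\tfrac52\,|\ip oy| .
\end{equation}
Up to errors $O(\delta)$, we have $2(u+v)=\sqrt8\,o$, while $(3u+2v)/\sqrt2$ and $(2u+3v)/\sqrt2$ are equal to $\frac52o\pm\frac{\sqrt3}2f$ for a unit vector $f\perp o$. Note that $|\ip fy|\le|\ip oy|$, $\frac52-\frac{\sqrt3}2>1.63$ and $\sqrt8>2.82$. By regularity, and for $\delta$ small, \eqref{eq:escape} holds for $P_No_i$ and $P_N\hat w$ with the better constants $1.6$ and $2.7$.

The components of $o_i$ and $\hat w$ in $N^\perp$ have bounded length. Each has a uniformly distributed direction, because $D(U,V)$ is invariant under the orthogonal group of $N^\perp$. Since $\dim N^\perp\ge d+1-2m$ and $\|y\|_o\le\sqrt2|\ip oy|$, the claim follows from \eqref{eq:cap}.

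\step{3} \emph{Embedding the tree in one Poisson process.} Treat the nodes in breadth-first order and generate their points one at a time. Let $\mathcal E$ be the event that each point satisfies \eqref{eq:escape} for $y=\xi$ and for the midpoints $y$ of all nodes created before it. Let $\kappa$ be as in Step 2. By Markov's inequality, the tree has at most $e^{\kappa d/3}$ nodes except with exponentially small probability. A union bound then shows that $\PP(\mathcal E^c)$ is exponentially small.

On $\mathcal E$, the midpoints $y,y'$ of any two different nodes satisfy $\cosh d(y,y')\ge3/2$. For two children of the same point this is part of regularity, and otherwise it follows from \eqref{eq:escape}. Consequently, if $W$ is a point of some node and $y$ is the midpoint of a node treated earlier, then $\sinh d(y,W)\ge\frac52\cdot\frac32>3$. On the other hand, all flats $W'$ that are regular for the earlier node have $\sinh d(y,W')\le3$. So, on $\mathcal E$, no node has a point in the set $D$ of an earlier node.

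Now let each node contribute those of its points that lie outside the sets $D$ of all earlier nodes. Add an independent Poisson process with intensity measure $t\mu$ on the complement of all these sets. Each set is determined before its points are generated, so the result has the distribution of $\eta_t$. On $\mathcal E$ it contains all points of the tree. By regularity, midpoints move a bounded distance in each generation. Thus \eqref{eq:apex}, together with \eqref{eq:escape} for $y=\xi$, shows that all these flats have their apex within distance $O(\sqrt d)$ of $o(U_0,V_0)$.

Finally, the pairs at depth $J$ have $c\in[2-2\delta,2-\delta/4]$. This interval is reachable with an independent process of intensity $O(3^{-d})$. The expected number of these pairs is $e^{O(\sqrt d)}$, so all of them are joined, by flats with apex within distance $O(\sqrt d)$ of $o(U_0,V_0)$, except with exponentially small probability. If in addition $\mathcal E$ occurs and the root is solved, then $U_0$ and $V_0$ are joined as required.
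\end{proof}

\section{The phase transition and its location}\label{sec:transition}

We pass from local to global connectivity by a Peierls argument in a hyperbolic plane. Let $c(U,V)>1$. Since $2m\le d$, there is a unit vector $f\perp N_U+N_V$. The hyperbolic plane $\Sigma=\HH^d\cap\operatorname{span}(u,v,f)$ meets each of $U$ and $V$ in a line. Let $\Gamma$ be a maximal $1$-separated subset of $\Sigma$.

Suppose that for each $y\in\Gamma$ some rule attempts to select a flat $X_y\in\eta$, and let $\rho\ge1$. Call $y$ \emph{good} if the following conditions hold, using only flats with apex in $B(y,\rho)$, and \emph{bad} otherwise:
\begin{itemize}
\item[(a)] for all $y'\in\Gamma\cap B(y,2)$, the flat $X_{y'}$ exists and is joined to $X_y$;
\item[(b)] $X_y$ is joined to $U$ if $1\le d(y,U)\le3$, and to $V$ if $1\le d(y,V)\le3$.
\end{itemize}

\begin{lemma}\label{lem:peierls}
There is an absolute constant $\kappa_1>0$ with the following property. Suppose that, for each $y\in\Gamma$, the event that $y$ is bad has probability at most $\kappa_1e^{-4\rho}$ and depends only on the flats with apex in $B(y,\rho)$, which may carry independent marks. Then $U$ and $V$ are almost surely joined.
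\end{lemma}

\begin{proof}
The closed unit discs around the points of $\Gamma$ cover $\Sigma$. Suppose that a sequence of successively intersecting bad discs crosses the annulus in $\Sigma$ with centre $o(U,V)$ and radii $L$ and $2L$. Start from its first centre, and repeatedly pass to the centre that follows the last one within distance $2\rho$ of the current centre. This yields bad points $y_0,\dots,y_j$ with $j=\lfloor(L-2)/(2\rho+2)\rfloor-1$. Their mutual distances exceed $2\rho$, and consecutive distances are at most $2\rho+2$.

There are at most $Ce^L(Ce^{2\rho})^j$ such sequences, with $C$ absolute, and the states of the points of each sequence are independent. If $C\kappa_1\le e^{-3}$, the probability of a crossing is at most $Ce^{L-(2\rho+3)j}$. This tends to $0$ as $L\to\infty$.

If there is no crossing, the annulus contains a circuit around its centre that avoids all bad discs and is therefore covered by good ones. For large $L$ the circuit contains a point at distance $2$ from $U$ and a point at distance $2$ from $V$. By (a) and (b), $U$ and $V$ are joined.
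\end{proof}

If the lemma applies to almost all pairs with $c(U,V)>1$, then $Z_t$ is almost surely connected. Indeed, by the Mecke formula all such pairs in $\eta$ are joined, and for any two flats of $\eta$ there is a third one at positive distance from both.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
For any two flats $X,X'$ there is a flat that meets both transversally. This is clear if $X=X'$. Otherwise take a line through a point of $X\setminus X'$ and a point of $X'\setminus X$, and then a generic flat containing this line. Since $2k\ge d$, it is transversal to both. Transversal intersection is an open condition, so the flats meeting both $X$ and $X'$ have positive measure. The flats meeting $X$ even have infinite measure, as one sees from \eqref{eq:halfspace} by making $X$ vertical and applying dilations.

The process $\eta_t$ is ergodic under horizontal translations, so the number of components of $Z_t$ is almost surely constant. By the argument of Newman and Schulman \cite{NS}, it is $1$ or $\infty$. Namely, adding one random flat from a set of finite measure gives an absolutely continuous distribution, and for a large set the new flat merges two components with positive probability. Moreover, if $Z_t$ is almost surely connected, then so is $Z_{t'}$ for $t'>t$, because each additional flat almost surely meets $Z_t$. Hence (i) and (ii) hold for some $t_c(d,m)\in[0,\infty]$.

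Suppose that $\chi(t)\le1/2$. If a flat $U$ is joined to a larger flat, then the first larger flat on the chain is counted by $\chi(t)$. So with probability at least $1/2$ the flat $U$ is joined to no larger flat. By the Mecke formula, $Z_t$ has with positive probability a component with a largest member. It is then disconnected, since the radii in $\eta_t$ are unbounded. Thus
\begin{equation}\label{eq:criterion}
\chi(t)\le1/2\quad\Longrightarrow\quad t\le t_c(d,m),
\end{equation}
and Proposition \ref{prop:sub}(i) gives $t_c(d,m)>0$.

To prove $t_c(d,m)<\infty$, let $X_y$ be the largest flat of $\eta$ with apex in $B(y,1)$. The flats hitting $B(y,3)$ form a compact set. Hence there are finitely many non-empty open sets of flats, with all apices in some ball $B(y,\rho)$, $\rho\ge3$, such that any two flats hitting $B(y,3)$ are met by every member of one of these sets. Similarities act transitively on $\HH^d$, so $\rho$ and the measures of these sets can be chosen independently of $y$. The probability that $y$ is bad therefore tends to $0$ uniformly as $t\to\infty$, and Lemma \ref{lem:peierls} applies.
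\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:sub}(ii) and \eqref{eq:criterion} give $\liminf t_c(d,m)/t_*\ge1$. For the upper bound fix $\theta>1$. Let $\eta$ be the union of independent processes $\eta'$ and $\eta''$ with intensities $3^{-d}$ and $\theta t_*$. We verify the hypothesis of Lemma \ref{lem:peierls} for large $d$, uniformly in $U$ and $V$.

The flats at distance $s\in[2,3]$ from a point $y$ have measure
$$
\omega_m\int_2^3\cosh^k(s)\sinh^{m-1}(s)\,\dd s\ge\kappa\,(3.6)^d ,
$$
see \cite[Section 2]{SST}. Such a flat has a normal $w=\sinh(s)\,y+\cosh(s)\,e$, where $e\perp y$ is uniformly distributed. By \eqref{eq:cap}, all but an exponentially small fraction of them satisfy $|\ip w\xi|\ge|\ip y\xi|$. Let $D_y$ be the set of those that do. By \eqref{eq:apex}, their apices are at bounded distance from $y$. Using independent marks, select $X_y$ uniformly from $\eta'\cap D_y$.

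Let $w'$ be a fixed spacelike unit vector with $1\le|\ip{w'}y|\le\sinh5$. By \eqref{eq:cap}, we have $|\ip w{w'}|\ge\sinh2-1>2$ outside an exponentially small fraction of $D_y$. This applies to $w'=u$ if $1\le d(y,U)\le3$, and likewise to $v$. If $d(y,y')\le2$, then by \eqref{eq:cap} it also applies to the normals of all but an exponentially small fraction of the flats in $D_{y'}$.

Except with exponentially small probability, $\eta'$ has at least half the expected number of points in each of $D_y$ and $D_{y'}$. On this event, and where $X_y\ne X_{y'}$, the Mecke formula bounds the law of $(X_y,X_{y'})$ by four times $\mu(\,\cdot\mid D_y)\otimes\mu(\,\cdot\mid D_{y'})$. Hence, except with probability $e^{-\kappa d}$, all pairs of distinct flats that occur in (a) and (b) exist and have $c\in[2,\cosh8]$. By \eqref{eq:midpoint} their midpoints are then at bounded distance from $y$.

We apply Proposition \ref{prop:super} to these boundedly many pairs and to $\eta''$. With $\rho=C\sqrt d$, it shows that $y$ is bad with probability at most $e^{-\kappa d}$. For large $d$ this is less than $\kappa_1e^{-4\rho}$. So $t_c(d,m)\le\theta t_*+3^{-d}$, which completes the proof.
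\end{proof}

\section{The Boolean model in high dimensions}\label{sec:boolean}

Let $m=1$ and $d=n+1$. By \eqref{eq:halfspace}, the ideal boundaries of the hyperplanes of $\eta_t$ form a Poisson process of spheres in $\RR^n$ with intensity measure $2t\omega_d^{-1}r^{-n-1}\dd r\,\dd z$. Almost surely, two of the hyperplanes meet if and only if their spheres do.

\begin{proof}[Proof of Theorem \ref{thm:boolean}]
We first show that all components of the union of the spheres are bounded if $\chi(t)\le1/2$. The \emph{lower cluster} of a sphere $U$ is its component in the union of $U$ and all smaller spheres. It is almost surely bounded. Otherwise it would be hit by infinitely many larger spheres, since these are independent of it, and this would contradict $\chi(t)<\infty$.

Along a chain starting at $U$, consider the successive records $U=U_0,U_1,\dots,U_j$ of the radius. Each $U_i$ is joined to $U_{i+1}$ by spheres smaller than $U_i$, these connections are disjoint, and the chain ends in the lower cluster of $U_j$. By the Mecke formula and the BK inequality, the expected number of such sequences is at most $\sum_j\chi(t)^j<\infty$. So every component is a finite union of lower clusters, and hence is bounded.

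Now consider a Boolean model with $\varphi(\nu)<\infty$. Multiply each radius by $e^{Y/n}$, where the variables $Y$ are independent and uniform on $[0,1]$. The new radius measure has a Lebesgue density bounded by
$$
en\,r^{-n-1}\int s^n\,\nu(\dd s)=\frac{en^2\varphi(\nu)}{\omega_n}\,r^{-n-1}.
$$
The boundaries of the enlarged balls can thus be realized as a subset of the sphere process with $t=en^2\varphi(\nu)\omega_d/(2\omega_n)\le Cn^{3/2}\varphi(\nu)$. The enlarged balls are locally finite, so each is contained in a maximal one, and intersecting maximal balls have intersecting boundaries. Hence percolation produces an unbounded component of spheres. By Proposition \ref{prop:sub}(i), this is impossible if $3^n\varphi(\nu)$ is below an absolute constant. This proves the lower bound.

For the upper bound we may assume that $n$ is large. Take $t=2t_*+3^{-d}$, and repeat the construction from the proof of Theorem \ref{thm:main} for the points $y=(z,1)$ with $z\in\mathbb Z^2\times\{0\}\subset\RR^n$, keeping only condition (a). Neighbouring points have hyperbolic distance less than $1$. With $\rho=C\sqrt d$, each point is bad with probability at most $e^{-\kappa d}$. Its state depends only on spheres with radius in $[e^{-\rho},e^\rho]$ and centre within Euclidean distance $e^\rho$ of $z$.

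Partition $\mathbb Z^2$ into squares of side length $\lceil e^\rho\rceil$. A square consists of good points with probability $1-o(1)$, and the range of dependence between squares is bounded by an absolute constant. By \cite{LSS}, such a field dominates a supercritical independent site percolation when $d$ is large. Hence the balls with radii in $[e^{-\rho},e^\rho]$ percolate. Their density is
$$
\frac{\omega_n}n\cdot\frac{2t}{\omega_d}\cdot2\rho\le C\,n^{3/2}\,3^{-n},
$$
as required.
\end{proof}

\end{document}
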